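\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Reweighted Low Rank Approximation from Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted low rank approximation asks for a rank $k$ matrix that fits the entries of $A$ according to weights $W$. Woodruff and Yasuda showed that if $W$ has rank $r$, then a rank $rk$ approximation of $W\circ A$, divided entrywise by $W$, competes with every rank $k$ solution and can be found in input sparsity time. Their error bound takes only a few lines. Their running time rests on a theorem of Avron, Clarkson, and Woodruff, which combines sparse embeddings, randomized Hadamard transforms, and affine embeddings. We give a short, self-contained proof of both claims. The error bound keeps its original idea, while the imported theorem is replaced by two second moment calculations. The only tools are basic linear algebra and Markov's inequality.
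\end{abstract}

\section{Introduction}

Low rank approximation is a basic way to compress a matrix. When all entries matter equally, the singular value decomposition (SVD) gives a closest matrix $B_m$ of rank at most $m$ to any $B$ in the Frobenius norm. We denote the residual by $B_{-m}=B-B_m$. In applications such as missing data and model compression, some entries matter more than others, and one measures error by
\[
    \norm{A-\tilde A}_{W,F}^2=\norm{W\circ(A-\tilde A)}_F^2=\sum_{i,j}W_{i,j}^2(A_{i,j}-\tilde A_{i,j})^2,
\]
where $\circ$ is the entrywise product. Minimizing this over rank $k$ matrices is NP-hard \cite{GG11}. One therefore allows outputs that have a short description but need not have rank $k$.

\begin{Definition}[Approximate solution]
Given $A,W\in\R^{n\times d}$, $k\in\mathbb N$, and $\kappa\ge1$, we call $\tilde A$ a \emph{$\kappa$-approximate solution} if $\norm{A-\tilde A}_{W,F}^2\le\kappa\norm{A-A'}_{W,F}^2$ for every $A'$ of rank at most $k$.
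\end{Definition}

\subsection{Our results}

We reprove the main theorem of Woodruff and Yasuda, including its running time. Below, $W^{\circ-1}$ is the entrywise inverse of $W$. Entries of $\tilde A$ with weight zero cost nothing and may be set arbitrarily.

\begin{Theorem}[Woodruff and Yasuda \cite{WY24}]
\label{thm:main}
Let $A,W\in\R^{n\times d}$, where $W$ has rank $r$, and let $k\in\mathbb N$.
\begin{enumerate}
\item[(i)] If $\kappa\ge1$ and $\tilde A_W\in\R^{n\times d}$ satisfies
\begin{equation}
\label{eq:hyp}
    \norm{W\circ A-\tilde A_W}_F^2\le\kappa\min_{\rank(M)\le rk}\norm{W\circ A-M}_F^2=\kappa\norm{(W\circ A)_{-rk}}_F^2,
\end{equation}
then $\tilde A=W^{\circ-1}\circ\tilde A_W$ is a $\kappa$-approximate solution.
\item[(ii)] For $\eps\in(0,1]$, a matrix $\tilde A_W$ of rank at most $rk$ that satisfies \eqref{eq:hyp} with $\kappa=1+\eps$ can be computed in factored form, with probability at least $2/3$, in time
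\[
    O(\nnz(A))+\tilde O\bigl(n(rk)^2/\eps\bigr)+\poly(rk/\eps).
\]
\end{enumerate}
\end{Theorem}

In our proof, the $\tilde O$ hides a single factor $\log(2rk)$. We follow the usual conventions: $A$ is given as a list of its $\nnz(A)$ nonzero entries grouped by column, arithmetic and reading an entry of $W$ take unit time, and an $s\times s$ SVD takes $\poly(s)$ time.

Part (ii) is achieved by Algorithm \ref{alg:main}. Recall that a \emph{CountSketch} is a matrix with independent columns, each a uniformly random standard basis vector times an independent random sign.

\begin{algorithm}[ht]
\caption{Reweighted low rank approximation}
\label{alg:main}
\textbf{input:} $A,W\in\R^{n\times d}$, rank $m=rk$ with $1\le m<n$, accuracy $\eps$. \\
\textbf{output:} $\tilde A_W$, which represents the solution $W^{\circ-1}\circ\tilde A_W$.
\begin{algorithmic}[1]
\STATE Draw independent CountSketches $S\in\R^{s\times n}$ and $T\in\R^{s\times d}$, with $s$ as in Lemma \ref{lem:sketch}
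\STATE Set $B=W\circ A$ and $C=BT^\top$, and let $Z\in\R^{s\times m}$ hold the top $m$ right singular vectors of $SC$
\STATE Obtain a sparse $Y$ from $Z$ by Lemma \ref{lem:sparse}
\STATE Compute $Q\in\R^{n\times m}$ with orthonormal columns whose span contains the columns of $CY$
\STATE Obtain a sparse $V$ from $Q$ by Lemma \ref{lem:sparse}, and return $\tilde A_W=QV^\top B$
\end{algorithmic}
\end{algorithm}

\subsubsection{Comparison with the original proof}

Part (i) is a direct consequence of the classical inequality $\rank(W\circ A')\le\rank(W)\rank(A')$ (see \cite[Section 5.1]{HJ91}). This observation is due to \cite{WY24}, and we claim no new idea for it. There is little to remove, since part (i) in turn implies the inequality for positive weights (Remark \ref{rem:rank}).

Our simplification is in part (ii), which accounts for nearly all of a complete proof and which \cite{WY24} obtains by citing \cite{ACW17}. The argument there composes sparse embeddings with subsampled randomized Hadamard transforms, whose standard analysis uses matrix Chernoff bounds \cite{Tro11}. It applies a theorem on sketched multiple-response regression on each side, sketches again with affine embeddings, and solves the remaining rank-constrained problem. We use two lemmas instead, each proved from one second moment and each applied twice. Lemma \ref{lem:sketch} says that a good subspace for a CountSketch of $B$ is good for $B$. Lemma \ref{lem:sparse} approximately projects $B$ onto a known subspace while reading few of its columns. The comparison is thus between proofs with their dependencies included. No cited result is used in Sections \ref{sec:approx} and \ref{sec:time}.

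\subsection{Related work}

Low rank weight matrices were studied in \cite{RSW16}. For binary weights, the comparison argument of part (i) appears in \cite{MMW21}, with the size of a rectangle partition in place of $r$.

Input sparsity time algorithms based on CountSketch begin with \cite{CW13}, and the second moment calculation that we use for it is standard \cite{MM13,NN13}. Our outline of finding a left factor from projection-cost preserving sketches and then fitting a right factor is closest to \cite{CCKW22}. That work obtains a faster algorithm using CUR decompositions, residual sampling, and affine embeddings.

Lemma \ref{lem:sketch} is a weak form of projection-cost preservation \cite{FSS13,CEMMP15}, and its ridge normalization comes from \cite{CMM17,ACW17}. The streamlined proofs of projection-cost preservation in \cite{MM20} bound head, tail, and cross terms separately. We avoid this split by comparing two subspaces inside their joint span, a device familiar from low rank recovery.

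The statement of Lemma \ref{lem:sparse} is known from leverage score sampling together with a matrix Chernoff bound, and the oblique projection that ends its proof is standard \cite{DMM08,BDM14}. Our iteration is the relaxed randomized Kaczmarz method, with its usual error recursion \cite{SV09,NSW16}; see \cite{GM23,EGW24} for related regression algorithms that read few rows. Our addition is to apply that recursion to two test matrices, which removes the need for either matrix concentration or a good starting point.

\section{Approximation guarantees}
\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $A'$ have rank at most $k$. If $u_1,\dots,u_r$ span the columns of $W$ and $v_1,\dots,v_k$ span those of $A'$, then by bilinearity every column of $W\circ A'$ is a combination of the $rk$ vectors $u_a\circ v_b$. We may therefore take $M=W\circ A'$ in \eqref{eq:hyp}, which gives
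\[
    \norm{A-\tilde A}_{W,F}^2\le\norm{W\circ A-\tilde A_W}_F^2\le\kappa\norm{W\circ A-W\circ A'}_F^2=\kappa\norm{A-A'}_{W,F}^2.
\]
The first step holds because $W\circ(A-\tilde A)$ equals $W\circ A-\tilde A_W$ on the support of $W$ and is zero elsewhere.\footnote{This step is written as an equality in \cite{WY24}. It can be strict when $W$ has zeros, which does not affect the theorem.}
\end{proof}

\begin{Remark}
\label{rem:rank}
If $W$ is positive and $\rank(A)\le k$, then part (i) with $\tilde A_W=(W\circ A)_{rk}$ forces $W\circ A=\tilde A_W$. So any proof of part (i) also proves $\rank(W\circ A)\le rk$ for such $W$.
\end{Remark}

\section{Running time bounds}
\label{sec:time}

Fix $m\ge1$ and $\eps\in(0,1]$. For $\gamma\ge0$, we say that $Z\in\R^{d\times m}$ with orthonormal columns is \emph{$\gamma$-good} for $B\in\R^{n\times d}$ if $\norm{B-BZZ^\top}_F^2\le(1+\gamma)\norm{B_{-m}}_F^2$.

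\subsection{Good subspaces from a sketch}

\begin{Lemma}
\label{lem:sketch}
Let $B\in\R^{n\times d}$ and $\delta=\eps/8$, and let $S\in\R^{s\times n}$ be a CountSketch with $s=\lceil160m^2/\delta^2\rceil$. With probability at least $9/10$, for all $\gamma\ge0$, every $Z$ that is $\gamma$-good for $SB$ is $(40\gamma+\eps)$-good for $B$.
\end{Lemma}

\begin{proof}
Let $\tau=\norm{B_{-m}}_F^2$ and $K=(B^\top B+\frac\tau mI)^{1/2}$. Then $B=HK$ for $H=BK^+$, where $K^+$ is the pseudoinverse. Summing over the nonzero singular values of $B$, we have $\norm H_F^2=\sum_i\sigma_i^2/(\sigma_i^2+\tau/m)\le2m$, since the first $m$ terms contribute at most $m$ and so do the rest.

Let $h_i^\top$ be the rows of $H$, and let $\Delta=H^\top(S^\top S-I)H$. The matrix $S^\top S$ has unit diagonal, and its entries above the diagonal are uncorrelated with mean $0$ and variance $1/s$. Hence
\[
    \E\norm\Delta_F^2=\frac1s\sum_{i<j}\norm{h_ih_j^\top+h_jh_i^\top}_F^2\le\frac2s\norm H_F^4\le\frac{\delta^2}{20}.
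\]
If $P_*$ is the orthogonal projection onto the row space of $B_m$, then also $\E\norm{SB(I-P_*)}_F^2=\tau$. By Markov's inequality, with probability at least $9/10$ we have both $\norm\Delta_F\le\delta$ and $\norm{SB(I-P_*)}_F^2\le20\tau$. In that case, every orthogonal projection $\Pi$ of rank at most $m$ satisfies
\begin{equation}
\label{eq:proj}
    \bigl|\norm{SB\Pi}_F^2-\norm{B\Pi}_F^2\bigr|=|\tr(\Pi K\Delta K\Pi)|\le\delta\norm{K\Pi}_F^2\le\delta(\norm{B\Pi}_F^2+\tau).
\end{equation}

Now let $Z$ be $\gamma$-good for $SB$, let $P=ZZ^\top$, and let $R$ be the orthogonal projection onto the sum of the ranges of $P$ and $P_*$. Then $R-P$ and $R-P_*$ are orthogonal projections of rank at most $m$. Put $a=\norm{B(R-P)}_F^2$ and $b=\norm{B(R-P_*)}_F^2\le\tau$. By Pythagoras, $a-b=\norm{B(I-P)}_F^2-\tau$, which is the excess error that we must bound. We have
\begin{align*}
    (1-\delta)(a-b)-4\delta\tau
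    &\le\norm{SB(R-P)}_F^2-\norm{SB(R-P_*)}_F^2 &&\text{\eqref{eq:proj} and $b\le\tau$}\\
    &=\norm{SB(I-P)}_F^2-\norm{SB(I-P_*)}_F^2 &&\text{Pythagoras}\\
    &\le\gamma\norm{SB(I-P_*)}_F^2\le20\gamma\tau &&\text{$Z$ is $\gamma$-good for $SB$.}
\end{align*}
Since $\delta\le1/2$, it follows that $a-b\le(40\gamma+8\delta)\tau=(40\gamma+\eps)\tau$.
\end{proof}

\subsection{Projections from few columns}

Given a good $Z$, computing $BZ$ directly takes $m\cdot\nnz(B)$ operations, which is too slow. The next lemma replaces this product by one with a sparse matrix.

\begin{Lemma}
\label{lem:sparse}
Let $Z\in\R^{d\times m}$ have orthonormal columns. For some $q=O(m\log(2m)/\eps)$, one can sample in time $O(dq+q^2m)$ a matrix $Y\in\R^{d\times m}$ with at most $q$ nonzero rows such that, for each fixed $B\in\R^{n\times d}$, with probability at least $19/20$,
\[
    \norm{B-BYZ^\top}_F^2\le(1+\eps)\norm{B-BZZ^\top}_F^2.
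\]
\end{Lemma}

\begin{proof}
Let $z_j=Z^\top e_j$, $\eta=\eps/160$, and $q=\lceil(m/\eta)\ln(160m)\rceil$. Starting from $X=0\in\R^{d\times m}$, repeat the following step $q$ times: draw $j$ with probability $\norm{z_j}_2^2/m$ and update
\[
    X\gets X+\eta\,(e_j-Xz_j)z_j^\top/\norm{z_j}_2^2.
\]
Return $Y=X(Z^\top X)^{-1}$, or $Y=0$ if the inverse does not exist. Each step creates at most one nonzero row and takes $O(d+qm)$ time. As $m\le q$, computing the probabilities and $Y$ also fits in the stated time.

Fix any matrix $F$ with $d$ columns. Write $D=F(X-Z)$ and $N=F-FXZ^\top=F(I-ZZ^\top)-DZ^\top$. One step adds $\eta G$ to $D$, where $G=Ne_jz_j^\top/\norm{z_j}_2^2$. Conditioned on the current $X$,
\[
    \E G=\frac{NZ}m=-\frac Dm,\qquad
    \E\norm G_F^2\le\frac{\norm N_F^2}m=\frac{\norm{F(I-ZZ^\top)}_F^2+\norm D_F^2}m.
\]
Expanding the square and using $\eta\le1$ gives $\E\norm{D+\eta G}_F^2\le(1-\frac\eta m)\norm D_F^2+\frac{\eta^2}m\norm{F(I-ZZ^\top)}_F^2$. Since $(1-\eta/m)^q\le1/(160m)$, the final $X$ satisfies
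\begin{equation}
\label{eq:rec}
    \E\norm{F(X-Z)}_F^2\le\frac{\norm{FZ}_F^2}{160m}+\eta\norm{F(I-ZZ^\top)}_F^2.
\end{equation}

Let $E=B-BZZ^\top$, so that $EZ=0$. Taking $F=Z^\top$ and then $F=E$ in \eqref{eq:rec} gives
\[
    \E\norm{Z^\top X-I}_F^2\le\frac1{160},\qquad\E\norm{EX}_F^2\le\frac\eps{160}\norm E_F^2.
\]
By Markov's inequality, with probability at least $19/20$ we have both $\norm{Z^\top X-I}_F\le1/2$ and $\norm{EX}_F^2\le\frac\eps4\norm E_F^2$. Then $\norm{(Z^\top X)^{-1}}_2\le2$, so $\norm{EY}_F^2\le\eps\norm E_F^2$. Finally, $Z^\top Y=I$ gives $B-BYZ^\top=E-EYZ^\top$, whose squared norm is $\norm E_F^2+\norm{EY}_F^2$ because $EZ=0$.
\end{proof}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $m=rk$ and $B=W\circ A$. If $m=0$ we return $0$, and if $m\ge n$ we return $B$. Otherwise we run Algorithm \ref{alg:main}, whose output has rank at most $m$.

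Apply Lemma \ref{lem:sketch} to $B^\top$ with the sketch $T$, and, conditioned on $T$, to $C$ with the sketch $S$. That lemma holds for all good subspaces at once, so they may depend on the sketch. Apply Lemma \ref{lem:sparse}, with fresh randomness each time, to $(Z,C)$ and to $(Q,B^\top)$. All four conclusions hold with probability at least $7/10$.

In that case, $Z$ is $0$-good for $SC$ and hence $\eps$-good for $C$. As the columns of $CYZ^\top$ lie in the range of $Q$,
\[
    \norm{C-QQ^\top C}_F^2\le\norm{C-CYZ^\top}_F^2\le(1+\eps)^2\norm{C_{-m}}_F^2.
\]
So $Q$ is $3\eps$-good for $C^\top=TB^\top$ and hence $121\eps$-good for $B^\top$. Therefore
\[
    \norm{B-QV^\top B}_F^2\le(1+\eps)(1+121\eps)\norm{B_{-m}}_F^2\le(1+243\eps)\norm{B_{-m}}_F^2.
\]
Running the algorithm with $\eps/243$ in place of $\eps$ gives \eqref{eq:hyp}.

For the running time, we draw only the columns of $T$ that correspond to nonzero columns of $A$. We store $B$ and $C$ as lists of at most $\nnz(A)$ entries, where entries in the same position are understood to add. Forming these lists, $SC$, $Z$, and $Y$ takes $O(\nnz(A)+n)+\poly(m/\eps)$ time. The product $CY$ involves at most $q$ columns of $C$, so it and its QR decomposition take $O(\nnz(A)+nqm)$ time. Sampling $V$ takes $O(nq+q^2m)$ time. We output three factors: $Q$, the at most $q$ nonzero rows of $V$, and the corresponding sparse rows of $B$. Since $nqm=O(nm^2\log(2m)/\eps)$, the total is as claimed.
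\end{proof}

\begin{Remark}
Multiplying out $V^\top B$ gives two factors of sizes $n\times m$ and $m\times d$ in $O(dqm)$ further time. This is within the bound of Theorem \ref{thm:main} when $d\le n$, and in general it matches the $\tilde O((n+d)m^2/\eps)$ term of \cite{ACW17}.
\end{Remark}

\section{Conclusion}

We gave a complete proof of the reweighting theorem of Woodruff and Yasuda, with the same rank, approximation factor, and running time. The weights enter only through a count of spanning vectors, as in the original argument. The running time follows from the second moment of a CountSketch and the second moment of a Kaczmarz step.

\end{document}
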